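\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,mathtools,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hhs}{H^{\mathrm{HS}}}
\newcommand{\Hcs}{H^{\mathrm{CS}}}

\title{\textbf{From Yangian highest weight to the Vandermonde factor\\ in the Haldane--Shastry chain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Yangian highest-weight eigenvectors of the $SU(r)$ Haldane--Shastry chain come from the $SU(r-1)$ spin-Calogero--Sutherland model at $\alpha=1/2$. This was claimed by Bernard, Gaudin, Haldane and Pasquier, and derived by Lamers and Serban by freezing fermionic wedges.

We give a short proof, the same for every $r$, by calculations with polynomials and roots of unity. The new step shows directly that every highest-weight wave function is divisible by the Vandermonde polynomial. It is a maximum principle for a single Yangian generator, and it replaces the representation theory and the counting of states by which completeness is usually established.
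\end{abstract}

\tableofcontents

\section{Introduction}

The Haldane--Shastry chain \cite{Hal88,Sha88} is a long-range spin chain that is solved by comparison with a system of moving particles. Place $N\geqslant2$ spins, each with colours $0,\dots,r-1$ where $r\geqslant2$, at the powers of $\omega=\mathrm e^{2\pi\mathrm i/N}$. The hamiltonian is
\begin{equation}\label{HS}
\Hhs=\sum_{i<j}^N\frac{1-P_{ij}}{|\omega^i-\omega^j|^2}\,,
\end{equation}
where $P_{ij}$ exchanges two spins. We regard sites of colour $0$ as empty and the others as occupied by particles. The system to be compared with the $M$-particle sector is the fermionic spin-Calogero--Sutherland model for $M$ particles with colours $1,\dots,r-1$,
\begin{equation}\label{CS}
\Hcs=\frac12\sum_{p=1}^M D_p^2+\beta\sum_{p<q}^M\theta_{pq}\theta_{qp}\,(\beta+P_{pq})\,,\qquad
D_p\equiv z_p\partial_{z_p}\,,\quad \theta_{pq}\equiv\frac{z_p}{z_p-z_q}\,.
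\end{equation}
On the unit circle $\theta_{pq}\theta_{qp}=|z_p-z_q|^{-2}$. From now on $\beta=1$, which for fermions corresponds to the Jack parameter $\alpha=1/(\beta+1)=1/2$.

The \textbf{goal} of this paper is a simple proof that \eqref{CS} yields the Yangian highest-weight eigenvectors of \eqref{HS}, and that it yields all of them.

\medskip
\textbf{Background.}
The problem has two halves. The first is to show that suitable wave functions containing the Vandermonde polynomial $\Delta=\prod_{p<q}(z_p-z_q)$ are highest-weight eigenvectors. For spin $1/2$ this is due to Haldane \cite{Hal91} and to Bernard, Pasquier and Serban \cite{BPS93}; see also \cite[\S1.7.1]{Tal95}. Jastrow eigenvectors for higher rank were found in \cite{HH92,Kaw92}. The general map from $r-1$ to $r$ colours was announced without proof in \cite[\S5]{BGHP93}. Lamers and Serban \cite{LS22} derived it from the $N$-fermion Calogero--Sutherland model, by following the action of its hamiltonian on wedges through the freezing limit.

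The second half is to show that there are no further highest-weight vectors. For spin $1/2$ the shortest argument we know is that of \cite[\S3]{BPS93}. One diagonalises commuting Dunkl operators, computes the Drinfeld polynomial of each vector found, obtains the dimension of its multiplet from the representation theory of the Yangian, and checks that these dimensions add up to $2^N$. The same count is used in \cite[\S1.2.2]{LPS22}, \cite[\S3.2.2]{LS22} and \cite[\S2.3]{JLM26}. For $r>2$ the multiplets are more complicated, cf.~\cite{KKN96}, and \cite[\S4.2]{LS22} relates the two hamiltonians without carrying out such a count.

\medskip
\textbf{In this paper} we prove both halves for all $r$. To state the result, let $X_i^{ab}=\lvert a\rangle\langle b\rvert$ act at site $i$. The Yangian of the chain is generated by \cite{BGHP93}
\begin{equation}\label{T}
T^{ab}(u)=\delta_{ab}+\sum_{n\geqslant0}\frac{T^{ab}_n}{u^{n+1}}\,,\qquad
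T^{ab}_n\equiv\sum_{i,j=1}^N X_i^{ab}\,(L^n)_{ij}\,,\qquad
L_{ij}\equiv\frac{\omega^i}{\omega^i-\omega^j}\,P_{ij}\,,
\end{equation}
with $L_{ii}=0$. A vector has \emph{Yangian highest weight} if it is killed by $T^{ab}(u)$ for all $a<b$. (One may also require it to be an eigenvector of each $T^{aa}(u)$. Appendix~\ref{app:Y} covers that convention.) Let $\mathcal H_M\subset(\C^r)^{\otimes N}$ be the $M$-particle sector. All its highest-weight vectors lie in
\begin{equation}
\mathcal K_M\equiv\bigl\{\Psi\in\mathcal H_M:\ T^{0b}(u)\,\Psi=0\ \text{ for all } b\geqslant1\bigr\}\,.
\end{equation}
On the other side, with $s_{pq}$ the exchange $z_p\leftrightarrow z_q$, consider the truncated fermionic space
\begin{equation}
\mathcal F_M\equiv\bigl\{F\in(\C^{r-1})^{\otimes M}\otimes\C[z_1,\dots,z_M]:\ P_{pq}s_{pq}F=-F,\ \ \deg_{z_p}F<N-M\bigr\}\,.
\end{equation}
It carries the momentum $D=\sum_pD_p$, the gauge-transformed form $H'$ of \eqref{CS}, and Yangian generators $\widetilde T^{ab}(u)$ with $a,b\geqslant1$. The last two are written out in Section~\ref{sec:CS}.

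Given $\Psi\in\mathcal H_M$ and distinct sites $j_1,\dots,j_M$, take the coefficient in $\Psi$ of the basis vector with colour $a_p\geqslant1$ at site $j_p$ for each $p$. As the colours vary, these numbers form a vector in $(\C^{r-1})^{\otimes M}$, the \emph{amplitude} of $\Psi$ at the point $(z_1,\dots,z_M)=(\omega^{j_1},\dots,\omega^{j_M})$. For $F\in\mathcal F_M$ let $\ket F\in\mathcal H_M$ be the vector whose amplitudes are the values of
\begin{equation}
G\,F\,,\qquad G\equiv z_1\cdots z_M\,\Delta(z_1,\dots,z_M)\,.
\end{equation}
Finally, put $\varepsilon(k)\equiv\frac12k(N-k)$. We prove the following for all $0\leqslant M\leqslant N$.
\begin{itemize}
\item[(A)] The map $F\mapsto\ket F$ is a linear isomorphism from $\mathcal F_M$ onto $\mathcal K_M$.
\item[(B)] $\Hhs\ket F=\ket{H^\star F}$, where $H^\star\equiv\frac12(N-M-1)\,D-H'+\sum_{m=1}^M\varepsilon(m)$.
\item[(C)] $T^{ab}(u)\ket F=\ket[\big]{\widetilde T^{ab}\bigl(u+\frac{N-1}2\bigr)F}$ for all $a,b\geqslant1$.
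\item[(D)] Up to a nonzero constant, $\ket F$ is the value at $z_j=\omega^j$ of the $N$-fermion state formed from $F$ and a filled Fermi sea of $N-M$ particles of colour $0$.
\end{itemize}
So the highest-weight eigenvectors of the $SU(r)$ chain correspond exactly to those of the $SU(r-1)$ model in $\mathcal F_M$; Section~\ref{sec:end} spells this out. Statements (B) and (D) are what is derived in \cite{LS22}, whose reduced hamiltonian is a constant minus $H^\star$. For spin $1/2$ we find that the highest-weight vectors in $\mathcal H_M$ have the eigenbasis
\begin{equation}\label{Jack}
\Delta^2\,P^{(1/2)}_\nu(z_1,\dots,z_M)\,,\qquad N-2M+1\geqslant\nu_1\geqslant\dots\geqslant\nu_M\geqslant1\,,
\end{equation}
where $P_\nu^{(\alpha)}$ is a Jack polynomial.

For the first half we use the spin-$1/2$ method of \cite{Hal91,BPS93}, arranged so that colours cost no extra work. This removes the need for the $N$-body model, nonsymmetric Jack polynomials and the evaluation of Schur polynomials. The new argument is for the second half, the surjectivity in (A). We show that a wave function killed by the $T_0^{0b}$ and diagonalising $T_1^{00}$ must be divisible by $\Delta$. No Drinfeld polynomials, classification of modules or dimension formulas enter. The facts we quote are the definition of Jack polynomials and three basic properties of \eqref{T}, listed in Appendix~\ref{app:Y}.

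\medskip
The \textbf{outline} is as follows. Section~\ref{sec:CS} collects the formulas for the Calogero--Sutherland model. Section~\ref{sec:HS} proves everything except surjectivity, which is the subject of Section~\ref{sec:hw}. Appendix~\ref{app:sums} evaluates the sums over roots of unity, and Appendix~\ref{app:Y} concerns the Yangian.

\section{Spin-Calogero--Sutherland model}\label{sec:CS}

The material in this section is standard \cite{Sut72,BGHP93}. We include the short calculations.

\subsection{Hamiltonian and energies}\label{sec:energies}

At $\beta=1$ the gauge-transformed hamiltonian is
\begin{equation}\label{Heff}
H'\equiv\frac12\sum_pD_p^2+\sum_{p<q}\Bigl(\frac12\,\frac{z_p+z_q}{z_p-z_q}\,(D_p-D_q)+\theta_{pq}\theta_{qp}\,(1+P_{pq})\Bigr)\,.
\end{equation}
The exponents of each monomial in $G$ are a permutation of $1,\dots,M$, so $\sum_p\varepsilon(D_p)\,G=\sum_m\varepsilon(m)\,G$. Moreover,
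\begin{equation}\label{dG}
\frac{D_pG}{G}=1+\sum_{q(\neq p)}\theta_{pq}=\frac{M+1}2+\frac12\sum_{q(\neq p)}\frac{z_p+z_q}{z_p-z_q}\,.
\end{equation}
The Leibniz rule therefore gives
\begin{equation}\label{gauge}
\Bigl(\frac N2D-\Hcs\Bigr)(GF)=\Bigl(\sum_p\varepsilon(D_p)-\sum_{p<q}\theta_{pq}\theta_{qp}(1+P_{pq})\Bigr)(GF)=G\,H^\star F\,.
\end{equation}

On fermions we may replace $1+P_{pq}$ by $1-s_{pq}$ in \eqref{Heff}. With $y=z_q/z_p$ and $n\geqslant0$, the term of the pair $\{p,q\}$ then multiplies $z_p^{l+n}z_q^l$ by
\begin{equation}
\frac n2\,\frac{1+y}{1-y}-\frac{y\,(1-y^n)}{(1-y)^2}=\frac n2+\sum_{t=1}^{n-1}(n-t)\,y^t\,.
\end{equation}
The terms with $t\geqslant1$ bring the two exponents closer together. Hence $H'$ preserves $\mathcal F_M$, commutes with $D$, and is triangular on the basis of antisymmetrised coloured monomials, ordered by the sum of the squared exponents. Such a basis vector has exponents $0\leqslant k_1\leqslant\dots\leqslant k_M<N-M$, each value occurring at most $r-1$ times. Its diagonal entry is $\frac12\sum_m k_m(k_m+2m-M-1)$. Since $\varepsilon(k+m)=\varepsilon(k)+\varepsilon(m)-km$, the eigenvalues of $H^\star$ on $\mathcal F_M$ are
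\begin{equation}\label{energy}
E(\mu)=\sum_{m=1}^M\varepsilon(\mu_m)\,,\qquad \mu_m\equiv k_m+m\,.
\end{equation}
Here $\mu$ runs through the \emph{motifs} of length $M$, that is, the strictly increasing sequences in $\{1,\dots,N-1\}$ that do not contain $r$ consecutive integers.

\subsection{Yangian generators}

For $a,b\geqslant1$ set
\begin{equation}
\widetilde T^{ab}(u)\equiv\delta_{ab}+\sum_{p=1}^M X_p^{ab}\,(u-\nabla_p)^{-1}\,,\qquad
\nabla_p\equiv D_p+\sum_{q(\neq p)}\theta_{pq}\,(1-s_{pq})\,,
\end{equation}
expanded in $u^{-1}$. The operator $\theta_{pq}(1-s_{pq})$ is $z_p$ times a divided difference, so $\nabla_p$ preserves the polynomials of degree $<N-M$ in each variable. As $\widetilde T^{ab}(u)$ commutes with simultaneous permutations of colours and coordinates, it acts on $\mathcal F_M$. It also commutes with $D$. From \eqref{dG} and the antisymmetry of $G$ we get, for any polynomial $f$,
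\begin{equation}\label{gaugeD}
\Bigl(D_p+\sum_{q(\neq p)}\theta_{pq}\,s_{pq}\Bigr)(Gf)=G\,(\nabla_p+1)f\,.
\end{equation}
Thus $\widetilde T$ is the Calogero--Sutherland monodromy matrix \cite[(3.5), (3.7)]{BGHP93} at coupling one, up to conjugation by $G$ and a shift of $u$.

\subsection{Scalar case}\label{sec:scalar}

For $r=2$ the elements of $\mathcal F_M$ are $F=\Delta f$, with $f$ symmetric and of degree $\leqslant N-2M$ in each variable. Since $\Delta$ spans the antisymmetric polynomials of its total degree, $H'\Delta=c\,\Delta$ for a constant $c$. The Leibniz rule gives
\begin{equation}
\Delta^{-1}H'\,(\Delta f)=\Bigl(c+\frac{M-1}2\,D\Bigr)f+\Bigl(\frac12\sum_pD_p^2+\frac1{2\alpha}\sum_{p<q}\frac{z_p+z_q}{z_p-z_q}\,(D_p-D_q)\Bigr)f\,,\qquad\alpha=\frac12\,.
\end{equation}
The Jack polynomial $P^{(\alpha)}_\lambda$ is the eigenfunction of the last operator that equals the monomial symmetric polynomial $m_\lambda$ plus terms lower in the dominance order \cite{Sta89}. So the $\Delta P_\lambda^{(1/2)}$ with $\lambda_1\leqslant N-2M$ form an eigenbasis of $\mathcal F_M$. Multiplying by $G$ and setting $\nu_m=\lambda_m+1$ gives the polynomials \eqref{Jack}. Their motifs are $\mu_m=\nu_{M-m+1}+2(m-1)$.

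\section{Haldane--Shastry spin chain}\label{sec:HS}

\subsection{Wave functions as polynomials}

The \emph{grid} consists of the points $(z_1,\dots,z_M)$ whose coordinates are $N$th roots of unity. A grid point is \emph{regular} if its coordinates are distinct, and a \emph{collision} otherwise. Every function on the grid is the restriction of a unique polynomial of degree $<N$ in each variable. The \emph{wave polynomial} $\psi$ of $\Psi\in\mathcal H_M$ is the one that equals the amplitude of $\Psi$ at regular points and vanishes at collisions. By uniqueness, $P_{pq}s_{pq}\psi=\psi$. Every vector has a wave polynomial, so vanishing at collisions is only a convention. It is much weaker than divisibility by $\Delta$.

If $F\in\mathcal F_M$, then $GF$ is invariant under each $P_{pq}s_{pq}$, so $\ket F$ is well defined. Moreover $GF$ has degree $<N$ in each variable and vanishes at collisions. It is therefore the wave polynomial of $\ket F$, and $F\mapsto\ket F$ is injective.

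We need four sums, proved in Appendix~\ref{app:sums}. Let $f(z)$ be a polynomial of degree $<N$ and let $t$ run over the $N$th roots of unity. Then
\begin{subequations}\label{sums}
\begin{align}
\sum_t f(t)&=Nf(0)\,,\label{s0}\\
\sum_{t\neq1}\frac{t}{t-1}\,f(tz)&=\Bigl(\frac{N-1}2-z\partial_z\Bigr)f(z)\,,\label{s1}\\
\sum_{t\neq1}\frac{1}{1-t}\,f(tz)&=\Bigl(z\partial_z-\frac{N+1}2\Bigr)f(z)\qquad\text{if }f(0)=0\,,\label{s1b}\\
\sum_{t\neq1}\frac{f(z)-f(tz)}{|1-t|^2}&=\varepsilon(z\partial_z)\,f(z)\,.\label{s2}
\end{align}
\end{subequations}

\subsection{Connection between the hamiltonians}

Exchanging two empty sites does nothing. Exchanging an occupied and an empty site moves a particle. Exchanging the sites of particles $p$ and $q$ acts on $\psi$ as $s_{pq}$, or equivalently as $P_{pq}$. So the amplitude of $\Hhs\Psi$ at a regular point is
\begin{equation}
\sum_p\ \sum_{\zeta\text{ empty}}\frac{\psi-\psi|_{z_p\mapsto\zeta}}{|z_p-\zeta|^2}+\sum_{p<q}\frac{(1-P_{pq})\,\psi}{|z_p-z_q|^2}
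=\sum_p\varepsilon(D_p)\,\psi-\sum_{p<q}\frac{(1+P_{pq})\,\psi}{|z_p-z_q|^2}\,.
\end{equation}
Indeed, as $\psi$ vanishes at collisions, extending the inner sum to all roots of unity $\zeta\neq z_p$ adds $2\sum_{p<q}|z_p-z_q|^{-2}\psi$ in total, after which \eqref{s2} applies. Taking $\psi=GF$ and using \eqref{gauge} proves~(B).

\subsection{Connection between the Yangians}\label{sec:Yaction}

We follow the appendix of \cite{BPS93}. For $F\in\mathcal F_M$ put
\begin{equation}
\Phi_i^{(n)}\equiv\sum_j(L^n)_{ij}\ket F\,,\qquad \psi_p^{(n)}\equiv G\,\Bigl(\nabla_p-\frac{N-1}2\Bigr)^{\!n}F\,.
\end{equation}
The polynomial $\psi_p^{(n)}$ has degree $<N$ in each variable, and it vanishes at collisions and at $z_p=0$. We claim that \emph{at any regular point with $z_p=\omega^i$, the amplitude of $\Phi_i^{(n)}$ is $\psi_p^{(n)}$}.

This holds for $n=0$. For the induction step use $\Phi_i^{(n+1)}=\sum_{j\neq i}L_{ij}\Phi_j^{(n)}$. The amplitude of $P_{ij}\Phi_j^{(n)}$ is that of $\Phi^{(n)}_j$ at a point where particle $p$ sits at site $j$, so the hypothesis applies with the same $p$. It gives $\psi_p^{(n)}|_{z_p\mapsto\omega^j}$ if $j$ is empty, and $s_{pq}\psi_p^{(n)}$ if $j$ holds particle $q$. The sum over empty sites may be extended to all $j\neq i$. By \eqref{s1b} and \eqref{gaugeD} the total is
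\begin{equation}
\Bigl(D_p-\frac{N+1}2+\sum_{q(\neq p)}\theta_{pq}\,s_{pq}\Bigr)\psi_p^{(n)}=\psi_p^{(n+1)}\,,
\end{equation}
as claimed.

Now $T_n^{ab}\ket F=\sum_iX_i^{ab}\Phi_i^{(n)}$. For $a,b\geqslant1$ only occupied sites contribute, and the amplitude is $\sum_pX_p^{ab}\psi_p^{(n)}$. This proves (C). For $a=0$ and $b\geqslant1$ a particle is removed. By \eqref{s0}, the amplitude at a regular point $(z_2,\dots,z_M)$ is the component with first colour $b$ of
\begin{equation}\label{remove}
\sum_{\zeta\text{ empty}}\psi_1^{(n)}(\zeta,z_2,\dots,z_M)=N\,\psi_1^{(n)}(0,z_2,\dots,z_M)\,.
\end{equation}
This vanishes, so $\ket F\in\mathcal K_M$.

\subsection{Frozen wedges}

This subsection is the evaluation of \cite[\S3.2.1]{LS22}. It identifies our map with theirs and is not needed for (A)--(C). The $N$-fermion state in (D) is the antisymmetrisation of
\[
F(z_1,\dots,z_M)\otimes\Delta(z_{M+1},\dots,z_N)\,\ket{0\cdots0}
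\]
over the cosets $S_N/(S_M\times S_{N-M})$. Evaluate it at $z_j=\omega^j$. For $\sigma\in S_N$ and $y_j=\omega^{\sigma(j)}$, the amplitude of the result at $(y_1,\dots,y_M)$ is $\mathrm{sgn}(\sigma)\,\Delta(y_{M+1},\dots,y_N)\,F(y_1,\dots,y_M)$. Differentiating $z^N-1$ shows that $\prod_{j(\neq p)}(y_p-y_j)=N/y_p$. Multiply these identities over $p\leqslant M$ and compare with $\Delta(y_1,\dots,y_N)=\mathrm{sgn}(\sigma)\,\Delta(\omega,\dots,\omega^N)$ to get
\begin{equation}
\mathrm{sgn}(\sigma)\,\Delta(y_{M+1},\dots,y_N)=(-1)^{\binom M2}N^{-M}\Delta(\omega,\dots,\omega^N)\;G(y_1,\dots,y_M)\,.
\end{equation}
This proves (D).

\section{Highest-weight vectors}\label{sec:hw}

It remains to show that the wave polynomial of any $\Psi\in\mathcal K_M$ is divisible by $G$. The quotient is then fermionic and of degree $<N-M$ in each variable, so it lies in $\mathcal F_M$. The case $M=0$ is trivial, and we take $M\geqslant1$.

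\subsection{Two conditions on the wave polynomial}

By the Yangian relation \eqref{RTT}, the space $\mathcal K_M$ is preserved by
\begin{equation}
T_1^{00}=\sum_{i\neq j}\frac{\omega^i}{\omega^i-\omega^j}\,X_i^{00}P_{ij}\,.
\end{equation}
This operator is hermitian, because the terms $(i,j)$ and $(j,i)$ are adjoint. We may therefore assume that $\Psi\in\mathcal K_M$ is one of its eigenvectors.

For $n=0$ the calculation \eqref{remove} applies to any wave polynomial. So $T_0^{0b}\Psi=0$ for all $b\geqslant1$ means that $\psi(0,z_2,\dots,z_M)$ vanishes at regular points. By \eqref{s0} it vanishes at collisions too, hence identically. By symmetry,
\begin{equation}\label{c1}
\psi\ \text{ is divisible by }\ z_1\cdots z_M\,.
\end{equation}

In the amplitude of $T_1^{00}\Psi$ the site $i$ must be empty. Each unordered pair of empty sites contributes $\psi$. If instead $j$ holds particle $p$, the sum over $i$ is \eqref{s1} in the variable $z_p$. The amplitude is thus $\bigl(\binom{N-M}2+\frac12M(N-1)-D\bigr)\psi$. Hence, for some constant $\lambda$,
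\begin{equation}\label{c2}
D\psi=\lambda\,\psi\quad\text{at all regular points.}
\end{equation}

Both conditions matter. For $N=4$ and $M=r=2$, the wave polynomial $z_1z_2-z_1^3z_2^3$ obeys \eqref{c1} but is not divisible by $\Delta$. It violates \eqref{c2} at the point $(1,-1)$.

Neither condition mixes colours. From here on $\psi$ denotes one nonzero colour component. It is a scalar polynomial of degree $<N$ in each variable that vanishes at collisions and obeys \eqref{c1}--\eqref{c2}. We will not use any symmetry of $\psi$.

\subsection{From the grid to a polynomial identity}

Fix $p\neq q$. If we set $z_p=z_q$ equal to an $N$th root of unity, then $\psi$ vanishes on the grid of the other variables, and hence identically in them. Therefore
\begin{equation}\label{gamma}
\psi|_{z_p=z_q=z}=(1-z^N)\,\gamma(z)\,,
\end{equation}
where $\gamma$ is a polynomial of degree $\leqslant N-2$ in $z$, whose dependence on the other variables we suppress. Define
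\begin{equation}\label{chi}
\chi_{pq}\equiv\frac{z_p\,(1-z_q^N)\,\gamma(z_p)-z_q\,(1-z_p^N)\,\gamma(z_q)}{z_p-z_q}\,.
\end{equation}
This is a polynomial of degree $<N$ in each variable. It vanishes at grid points with $z_p\neq z_q$. At grid points with $z_p=z_q$ it equals $N\gamma(z_p)$, which is $-(D_p+D_q)\psi$ by \eqref{gamma}. We claim that
\begin{equation}\label{identity}
D\psi+\sum_{p<q}\chi_{pq}=\lambda\,\psi
\end{equation}
as polynomials.

It suffices to check this on the grid. At regular points it is \eqref{c2}. At a collision, let $m_p$ be the number of coordinates equal to $z_p$, including $z_p$ itself. The left-hand side is then $\sum_p(2-m_p)D_p\psi$. If $m_p\neq2$, two of the coordinates with index different from $p$ coincide. In that case $\psi$ vanishes identically as a function of $z_p$, so $D_p\psi=0$. Both sides thus vanish at collisions, which proves \eqref{identity}.

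Let $\phi\neq0$ be the homogeneous part of $\psi$ of lowest total degree, say $d$. Write $\rho_{qp}$ for the substitution $z_q\mapsto z_p$. The polynomial $\gamma$ has no terms of total degree below $d$, and its part of degree $d$ is $\phi|_{z_p=z_q=z}$. So the part of \eqref{identity} of degree $d$ reads
\begin{equation}\label{J}
J\phi=(\lambda-d)\,\phi\,,\qquad J\equiv\sum_{p\neq q}\theta_{pq}\,\rho_{qp}\,.
\end{equation}
The length of the chain has dropped out.\footnote{The two terms of $J$ belonging to $\{p,q\}$ send $z_p^kz_q^l$ to the sum of all monomials in $z_p,z_q$ of degree $k+l$. On symmetric polynomials $J$ is thus, up to normalisation, the quantised cubic Szeg\H{o} hamiltonian studied in \cite{DE25,DE26}. We use no results about that model.}

\subsection{A maximum principle}\label{sec:max}

The main step is the following statement.
\begin{quote}
\emph{Let $\phi\in\C[z_1,\dots,z_M]$ be divisible by $z_1\cdots z_M$, and let $J\phi=\kappa\,\phi$ for a constant $\kappa$. Then $\phi$ is divisible by $\Delta$.}
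\end{quote}
There is nothing to prove for $M=1$. For $M=2$ and $\phi$ homogeneous it is immediate: if $\phi(z,z)=c\,z^d$, then $J\phi=c\,(z_1^d+z_1^{d-1}z_2+\dots+z_2^d)$, which is divisible by $z_1z_2$ only if $c=0$. For general $M\geqslant2$ we suppose that $\phi$ is not divisible by $\Delta$, and compute $\kappa$ in two incompatible ways.

\medskip
\textbf{Two forms of the equation.}
Set $z_q=0$ in $J\phi=\kappa\phi$. Every term in which $z_q$ is still an argument of $\phi$ vanishes, which leaves $\sum_{p(\neq q)}\rho_{qp}\phi=0$. Consequently
\begin{equation}\label{eta}
\kappa\,\phi=\sum_{p\neq q}(\theta_{pq}-\eta)\,\rho_{qp}\phi\qquad\text{both for }\eta=0\text{ and for }\eta=1\,.
\end{equation}

\textbf{Restriction to the diagonals.}
For a map $\pi\colon\{1,\dots,M\}\to\{1,\dots,M-1\}$ put
\[
\phi_\pi(x_1,\dots,x_{M-1})\equiv\phi(x_{\pi(1)},\dots,x_{\pi(M)})\,,\qquad n_i\equiv\#\pi^{-1}(i)\,.
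\]
By our supposition some $\phi_\pi$ is nonzero. Let $\pi^{qp}$ be the map obtained from $\pi$ by changing its value at $q$ to $\pi(p)$.

Substitute $z_p=x_{\pi(p)}$ for all $p$ in \eqref{eta}. The two terms of a pair $\{p,q\}$ add up to a polynomial, whose value at $z_p=z_q$ is $(D_p+D_q+1-2\eta)\phi$ by l'H\^opital's rule. Each $p\in\pi^{-1}(i)$ lies in $n_i-1$ pairs inside $\pi^{-1}(i)$, and $\sum_{p\in\pi^{-1}(i)}D_p$ becomes $x_i\partial_{x_i}$. Hence
\begin{equation}\label{restricted}
\kappa\,\phi_\pi=\sum_{i=1}^{M-1}\Bigl((n_i-1)\,x_i\partial_{x_i}+(1-2\eta)\binom{n_i}2\Bigr)\phi_\pi
+\sum_{\substack{p,q\\ \pi(p)\neq\pi(q)}}\Bigl(\frac{x_{\pi(p)}}{x_{\pi(p)}-x_{\pi(q)}}-\eta\Bigr)\phi_{\pi^{qp}}\,.
\end{equation}
Terms with $n_i=0$ vanish, since $\phi_\pi$ is then independent of $x_i$.

\medskip
\textbf{Leading coefficients.}
Let $x^\delta=x_1^{\delta_1}\cdots x_{M-1}^{\delta_{M-1}}$ be the lexicographically largest monomial occurring in any of the $\phi_\pi$, and let $c_\pi$ be its coefficient in $\phi_\pi$. Permuting the $x_i$ permutes the $\phi_\pi$, so $\delta_1\geqslant\dots\geqslant\delta_{M-1}$.

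Divide \eqref{restricted} by $x^\delta$, and let first $x_1\to\infty$, then $x_2\to\infty$, and so on. Then $\phi_\pi/x^\delta$ tends to $c_\pi$, and $(x_i\partial_{x_i}\phi_\pi)/x^\delta$ tends to $\delta_ic_\pi$. The ratio $x_i/(x_i-x_j)$ tends to $1$ if $i<j$ and to $0$ if $i>j$. The cases $\eta=0$ and $\eta=1$ give
\begin{subequations}
\begin{align}
(\kappa-A_\pi-B_\pi)\,c_\pi&=\phantom{-}\sum_{p,q\,:\,\pi(p)<\pi(q)}c_{\pi^{qp}}\,,\label{down}\\
(\kappa-A_\pi+B_\pi)\,c_\pi&=-\sum_{p,q\,:\,\pi(p)>\pi(q)}c_{\pi^{qp}}\,,\label{up}
\end{align}
\end{subequations}
where
\begin{equation}
A_\pi\equiv\sum_{q=1}^M\delta_{\pi(q)}-\sum_{i=1}^{M-1}\delta_i\,,\qquad B_\pi\equiv\sum_{i=1}^{M-1}\binom{n_i}2\,.
\end{equation}
No $\pi$ is injective, so $B_\pi>0$.

\medskip
\textbf{Comparison of extremes.}
Order the maps $\pi$ pointwise. Among those with $c_\pi\neq0$ choose a minimal one, $\pi_-$, and a maximal one, $\pi_+$, with $\pi_-\leqslant\pi_+$. The right-hand side of \eqref{down} only involves maps strictly below $\pi$, so it vanishes for $\pi=\pi_-$. Likewise the right-hand side of \eqref{up} vanishes for $\pi=\pi_+$. Since $\delta$ is weakly decreasing, $A_{\pi_-}\geqslant A_{\pi_+}$. Thus
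\begin{equation}
\kappa=A_{\pi_-}+B_{\pi_-}>A_{\pi_+}-B_{\pi_+}=\kappa\,.
\end{equation}
This contradiction proves the statement.

\subsection{The Vandermonde factor}\label{sec:vand}

Return to \eqref{J}. By \eqref{c1} and Section~\ref{sec:max}, $\phi$ is divisible by $\Delta$. Then $J\phi=0$, so the lowest degree $d$ of $\psi$ equals $\lambda$. Now $\psi-\phi$ again has degree $<N$ in each variable, vanishes at collisions, and obeys \eqref{c1}--\eqref{c2} with the same $\lambda$. If it were nonzero, its lowest degree would also equal $\lambda$, whereas all its terms have degree greater than $d$. So $\psi=\phi$.

Every colour component of the wave polynomial is therefore divisible by $G$, and homogeneous of degree $\lambda$. This completes the proof of (A).

\subsection{Eigenvectors and spectrum}\label{sec:end}

By (A) and (C), the Yangian highest-weight vectors in $\mathcal H_M$ are exactly the $\ket F$ for which $F\in\mathcal F_M$ has Yangian highest weight, meaning $\widetilde T^{ab}(u)F=0$ for $1\leqslant a<b$. The correspondence preserves the number of particles of each nonzero colour.

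The space of such $F$ is preserved by $D$. It is preserved by $H^\star$ as well, by (B) and because $\Hhs$ commutes with the Yangian. These two operators commute, and $H^\star$ is diagonalisable since $\Hhs$ is hermitian. Hence \emph{the highest-weight vectors of the $SU(r)$ chain with given $M$ and given energy have a basis of vectors $\ket F$, where $F\in\mathcal F_M$ is a homogeneous highest-weight eigenvector of the $SU(r-1)$ hamiltonian $H'$. Conversely, every such $F$ gives a nonzero highest-weight eigenvector of the chain.} Its energy is given by \eqref{energy}. Its lattice momentum is $\frac{2\pi}N\sum_m\mu_m$, because $GF$ has total degree $\sum_m\mu_m$. For $r=2$ the highest-weight condition on $F$ is empty, and Section~\ref{sec:scalar} yields the basis \eqref{Jack}.

The motifs also give the whole spectrum. In any eigenspace of $\Hhs$, take a nonzero vector with the least possible particle number $M$. The $T^{0b}_n$ with $b\geqslant1$ preserve the eigenspace and lower the particle number, so this vector lies in $\mathcal K_M$. By (A) and (B) its energy is of the form \eqref{energy}.

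\appendix
\section{Sums over roots of unity}\label{app:sums}

It suffices to check \eqref{sums} for $f(z)=z^k$. Equation \eqref{s0} is the geometric sum. Put $\sigma_k=\sum_{t\neq1}t^k/(1-t)$. Averaging over $t\leftrightarrow t^{-1}$ gives $\sigma_N=(N-1)/2$. For $1\leqslant k<N$ we have $\sigma_{k+1}-\sigma_k=-\sum_{t\neq1}t^k=1$. Therefore
\begin{equation}
\sigma_k=k-\frac{N+1}2\,,\qquad1\leqslant k\leqslant N\,.
\end{equation}
The left-hand sides of \eqref{s1} and \eqref{s1b} are $-\sigma_{k+1}z^k$ and $\sigma_kz^k$, which proves both. Finally, put $\tau_k=\sum_{t\neq1}(1-t^k)/|1-t|^2$. Since $|1-t|^{-2}=-t/(1-t)^2$, we have $\tau_k-\tau_{k-1}=-\sigma_k=\varepsilon(k)-\varepsilon(k-1)$ for $1\leqslant k\leqslant N$. As $\tau_0=0$, this gives $\tau_k=\varepsilon(k)$, which is \eqref{s2}.

\section{Yangian symmetry}\label{app:Y}

We quote three properties of \eqref{T} from \cite[\S3, \S5]{BGHP93}.
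\begin{itemize}
\item The $T^{ab}(u)$ obey the defining relations of the Yangian of $\mathfrak{gl}_r$. In particular,
\begin{equation}\label{RTT}
(u-v)\,[T^{00}(u),T^{0b}(v)]=T^{00}(u)\,T^{0b}(v)-T^{00}(v)\,T^{0b}(u)\,.
\end{equation}
Applied to $\Psi\in\mathcal K_M$ this gives $T^{0b}(v)\,T^{00}(u)\Psi=0$ for $b\geqslant1$, so $T^{00}(u)$ preserves $\mathcal K_M$. This is the only quoted fact used in the proof of (A)--(D).
\item The $T^{ab}(u)$ commute with $\Hhs$. We used this only in Section~\ref{sec:end}.
\item The quantum determinant $\sum_\sigma\mathrm{sgn}(\sigma)\,T^{\sigma(0),0}(u)\,T^{\sigma(1),1}(u-1)\cdots T^{\sigma(r-1),r-1}(u-r+1)$, summed over the permutations of the colours, is a scalar. We use this only in the next paragraph.
\end{itemize}

Suppose that highest-weight vectors, in both models, are also required to be eigenvectors of the diagonal generators. The correspondence persists. If $\ket F$ is such a vector, so is $F$ by (C). Conversely, if $F$ is such a vector, then $\ket F$ is killed by $T^{ab}(u)$ for $a<b$ and is an eigenvector of $T^{aa}(u)$ for $a\geqslant1$. Only the identity permutation then contributes to the quantum determinant on $\ket F$. The eigenvalues of the $T^{aa}(u)$ are invertible series, so $\ket F$ is an eigenvector of $T^{00}(u)$ as well. With this convention $F$ is homogeneous by Section~\ref{sec:vand}, so $\ket F$ is an eigenvector of $\Hhs$ if and only if $F$ is an eigenvector of $H'$.

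\begin{thebibliography}{BGHP93}

\bibitem[BGHP93]{BGHP93} D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane and V.~Pasquier, \emph{Yang--Baxter equation in long-range interacting systems}, J.~Phys.~A \textbf{26} (1993) 5219. Section and equation numbers refer to arXiv:hep-th/9301084.

\bibitem[BPS93]{BPS93} D.~Bernard, V.~Pasquier and D.~Serban, \emph{A one dimensional ideal gas of spinons, or some exact results on the XXX spin chain with long range interaction}, arXiv:hep-th/9311013.

\bibitem[DE25]{DE25} M.~De Clerck and O.~Evnin, \emph{A superintegrable quantum field theory}, arXiv:2511.03373.

\bibitem[DE26]{DE26} M.~De Clerck and O.~Evnin, \emph{The integer spectrum of a superintegrable quantum field theory}, arXiv:2611.05015.

\bibitem[Hal88]{Hal88} F.~D.~M.~Haldane, \emph{Exact Jastrow--Gutzwiller resonating-valence-bond ground state of the spin-$1/2$ antiferromagnetic Heisenberg chain with $1/r^2$ exchange}, Phys.\ Rev.\ Lett.\ \textbf{60} (1988) 635.

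\bibitem[Hal91]{Hal91} F.~D.~M.~Haldane, \emph{``Spinon gas'' description of the $S=1/2$ Heisenberg chain with inverse-square exchange: exact spectrum and thermodynamics}, Phys.\ Rev.\ Lett.\ \textbf{66} (1991) 1529.

\bibitem[HH92]{HH92} Z.~N.~C.~Ha and F.~D.~M.~Haldane, \emph{Models with inverse-square exchange}, Phys.\ Rev.\ B \textbf{46} (1992) 9359, arXiv:cond-mat/9204017.

\bibitem[JLM26]{JLM26} Y.~Jiang, J.~Lamers and Y.~Miao, \emph{Norms, overlaps and Yangian descendants for the Haldane--Shastry spin chain}, arXiv:2606.20168.

\bibitem[Kaw92]{Kaw92} N.~Kawakami, \emph{$SU(N)$ generalization of the Gutzwiller--Jastrow wave function and its critical properties in one dimension}, Phys.\ Rev.\ B \textbf{46} (1992) 3191.

\bibitem[KKN96]{KKN96} A.~N.~Kirillov, A.~Kuniba and T.~Nakanishi, \emph{Skew Young diagram method in spectral decomposition of integrable lattice models}, arXiv:q-alg/9607027.

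\bibitem[LPS22]{LPS22} J.~Lamers, V.~Pasquier and D.~Serban, \emph{Spin-Ruijsenaars, $q$-deformed Haldane--Shastry and Macdonald polynomials}, Commun.\ Math.\ Phys.\ \textbf{393} (2022) 61, arXiv:2004.13210.

\bibitem[LS22]{LS22} J.~Lamers and D.~Serban, \emph{From fermionic spin-Calogero--Sutherland models to the Haldane--Shastry chain by freezing}, arXiv:2212.01373.

\bibitem[Sha88]{Sha88} B.~S.~Shastry, \emph{Exact solution of an $S=1/2$ Heisenberg antiferromagnetic chain with long-ranged interactions}, Phys.\ Rev.\ Lett.\ \textbf{60} (1988) 639.

\bibitem[Sta89]{Sta89} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv.\ Math.\ \textbf{77} (1989) 76.

\bibitem[Sut72]{Sut72} B.~Sutherland, \emph{Exact results for a quantum many-body problem in one dimension.~II}, Phys.\ Rev.\ A \textbf{5} (1972) 1372.

\bibitem[Tal95]{Tal95} J.~C.~Talstra, \emph{Integrability and applications of the exactly-solvable Haldane--Shastry one-dimensional quantum spin chain}, PhD thesis, arXiv:cond-mat/9509178.

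\end{thebibliography}
\end{document}
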